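\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\renewcommand{\H}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\ep}{\varepsilon}

\begin{document}

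\title[Parahoric Hecke algebras and $C^*$-completions]{The $*$-representations and $C^*$-completions of parahoric Hecke algebras of $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a general linear group over a non-archimedean local field and $P$ any parahoric subgroup. We classify the irreducible $*$-representations of the Hecke algebra $\H(G,P)$. The classification interpolates between the Satake isomorphism and Tadi\'c's unitary dual, and in general it contains complementary series much longer than those of $G$. We deduce that $\H(G,P)$ has a largest $C^*$-completion if and only if the block sizes of $P$ fill an interval $\{1,\dots,m\}$. In that case the completion is the corner $pC^*(G)p$, so Hall's equivalence holds. We obtain corresponding results for $\SL_n$ and for the generalised Hecke algebras of tame characters of $P$.
\end{abstract}

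\maketitle

\section*{Introduction}

A group $G$ and a subgroup $H$ form a Hecke pair if each double coset $HxH$ is a finite union of left cosets. The double cosets then span a $*$-algebra $\H(G,H)$. Twisting by a finite-dimensional representation $\sigma$ of $H$ gives the generalised Hecke algebra $\H_\sigma(G,H)$ studied by Landstad and Larsen in \cite{LL}. After a Schlichting completion one may assume that $G$ is locally compact and $H$ is compact and open. Then $\H(G,H)=pC_c(G)p$ for a projection $p$, and there are canonical surjections
$$
C^*(\H(G,H))\longrightarrow C^*(pL^1(G)p)\longrightarrow pC^*(G)p,
$$
provided that the largest $C^*$-completion $C^*(\H(G,H))$ exists. The basic problems of \cite{H,KLQ,LL} are to decide when it exists and when it is the corner $pC^*(G)p$. The latter property, known as Hall's equivalence, says that every $*$-representation of $\H(G,H)$ comes from a unitary representation of $G$.

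Sufficient conditions are known in terms of normality, directedness and nilpotence \cite{KLQ,LL,P1,P2}. For reductive $p$-adic groups, two extreme cases are understood. Hall \cite{H} showed that $(\SL_2(\Q_p),\SL_2(\Z_p))$ has no largest completion. For the pair $(\SL_n(\Q_p),\SL_n(\Z_p))$ even the second surjection has a kernel, by Palma \cite{P2} for $n=2$ and by Larsen and Palma \cite{LP} for $n\geq3$. On the other hand, Hall's equivalence holds for an Iwahori subgroup by the unitarity criterion of Barbasch and Moy \cite{BM1,BM2}. That criterion has been extended to large classes of Bushnell--Kutzko types \cite{BC,C1,C2} and to chamber stabilisers in buildings \cite{CLT}. The parahoric subgroups between the two extremes are covered by neither theory: their Hecke algebras are not commutative, and their trivial representations are not types.

We solve both problems for all parahoric subgroups of $G=\GL_n(F)$, where $F$ is a non-archimedean local field, by finding all irreducible $*$-representations. Let $P_\lambda$ be the parahoric subgroup with block sizes $\lambda_1\geq\lambda_2\geq\cdots$. The simple $\H(G,P_\lambda)$-modules are indexed by those multisegments $\m$ for which all the integers
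$$
c_a=\sum_{\Delta\in\m}\min(|\Delta|,a)-(\lambda_1+\dots+\lambda_a)
$$
are non-negative. The centres of the segments of length $a$ split canonically into strings. We prove in Theorem~\ref{main} that the module is a $*$-representation precisely when $\m$ is Hermitian and, whenever $c_a>0$, each such string of size $k$ and exponent $x$ satisfies
$$
2|x|<\max(1,\,k-c_a+1).
$$
For a maximal compact subgroup there is no inequality. For an Iwahori subgroup the inequalities become $|x|<\frac12$, which is Tadi\'c's description of the unitary dual \cite{T1}.

From this we obtain a dichotomy, Theorem~\ref{completions}. If every integer from $1$ to $\lambda_1$ is a block size, then Hall's equivalence holds. Otherwise there is no largest completion, and for $n\geq3$ the second surjection above is not injective either. The positive half strengthens the Barbasch--Moy criterion for $\GL_n$ as far as is possible among parahoric subgroups. For instance, the unitarity of a representation with vectors fixed by $P_{(m,m-1,\dots,1)}$ can be tested on those vectors alone, although this subgroup has only about $\sqrt{2n}$ blocks.

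The necessity of the inequalities comes from a single Hecke operator $\Theta$ for which $\Theta\Theta^*$ lies in the finite Hecke algebra. This is a finite-level counterpart of Bernstein's positivity criterion for the exponents of derivatives \cite{Be}. The idea of testing unitarity on a few types is Barbasch's, who used the two-row types for spherical representations in type $A$ \cite{Ba}. To find eigenvalues of $\Theta$ we borrow $q$-characters and strings from the theory of quantum affine algebras \cite{CP,FR}, and prove what we need for Jacquet modules. Sufficiency rests on the unitarity of Speh representations and on Bernstein's irreducibility theorem. Both arguments are special to type $A$, and we make no claim about other reductive groups.

Section~\ref{start} sets up the algebras and their Hermitian modules. In section~\ref{multiseg} we recall the classification by multisegments and locate certain subquotients of Jacquet modules. Section~\ref{bound} contains the estimate for $\Theta$. We classify the $*$-representations in section~\ref{classification} and compare the $C^*$-completions in section~\ref{Cstar}. The final section treats generalised Hecke algebras, special linear groups and some examples.

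\smallskip
\noindent\textbf{Conventions.}
The field $F$ has ring of integers $\mathcal O$, uniformiser $\varpi$, residue field $\mathbb F_q$ and normalised absolute value $\nu$. We write $G_n=\GL_n(F)$ and $K_n=\GL_n(\mathcal O)$. Parabolic induction, written $\times$, and Jacquet functors, written $r$, are normalised and taken with respect to block upper triangular subgroups. A $*$-representation is a unital representation by bounded operators on a Hilbert space. A module is \emph{Hermitian} if it has a nondegenerate invariant Hermitian form, and \emph{unitarisable} if it has a positive definite one.

\section{Parahoric Hecke algebras and Hermitian forms}\label{start}

A \emph{weight} of $n$ is a sequence $\alpha=(\alpha_1,\alpha_2,\dots)$ of non-negative integers with sum $n$, and a partition is a non-increasing weight. We put $|\alpha|_a=\alpha_1+\dots+\alpha_a$ and write $\ep_a$ for the $a$th unit vector. For partitions of $n$, the relation $\lambda\leq\kappa$ means that $|\lambda|_a\leq|\kappa|_a$ for all $a$.

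Let $P_\alpha$ consist of the matrices in $K_n$ that are block upper triangular modulo $\varpi$, with blocks of sizes $\alpha_1,\alpha_2,\dots$. Every parahoric subgroup of $G_n$ is conjugate to some $P_\alpha$. We let $p_\alpha$ be the normalised characteristic function of $P_\alpha$, and put
$$
\H_\alpha:=\H(G_n,P_\alpha)=p_\alpha C_c(G_n)p_\alpha .
$$
For a smooth representation $\pi$ we denote the $\H_\alpha$-module of $P_\alpha$-fixed vectors by $\pi^\alpha$. We call $\alpha$ a weight of $\pi$ if $\pi^\alpha\neq0$.

The Iwahori subgroup is $I=P_{(1^n)}$, with projection $p_I$ and Hecke algebra $\I_n$. The elements $T_w=q^{\ell(w)/2}p_Iwp_I$, for $w$ in the extended affine Weyl group, form a basis of $\I_n$. They satisfy $T_w^*=T_{w^{-1}}$, and $T_vT_w=T_{vw}$ when lengths add. For a simple reflection $s$ we have $(T_s-q^{1/2})(T_s+q^{-1/2})=0$. The algebra $\I_n$ is a finitely generated module over its centre, which is the ring of symmetric Laurent polynomials in $n$ variables \cite{Lu}.

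The $T_w$ with $w$ in the symmetric group $\mathfrak S_n$ span a finite-dimensional $C^*$-algebra $\F_n$, which contains every $p_\alpha$. Its simple modules $S_\kappa$ are indexed by the partitions of $n$, with $S_{(n)}$ trivial. We need two standard facts about them, see \cite{GP,Mac}. First, $\dim p_\alpha S_\kappa$ is the coefficient of $t^\alpha=t_1^{\alpha_1}t_2^{\alpha_2}\cdots$ in the Schur function $s_\kappa$. In particular, for a partition $\lambda$,
\begin{equation}\label{Young}
p_\lambda S_\kappa\neq0\quad\text{if and only if}\quad\lambda\leq\kappa .
\end{equation}
Second, if $w_0$ is the longest element of $\mathfrak S_n$, then $T_{w_0}^2$ is central in $\F_n$ and
\begin{equation}\label{twist}
T_{w_0}^2\vert_{S_\kappa}=q^{\ct\kappa},\qquad\text{where }\ct\kappa=\sum_{i}\sum_{j=1}^{\kappa_i}(j-i).
\end{equation}
Note that $\lambda\leq\kappa$ implies $\ct\lambda\leq\ct\kappa$.

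Since Schur functions are symmetric, permuting the entries of $\alpha$ replaces $p_\alpha$ by an equivalent projection in $\F_n$. This changes neither $\H_\alpha$ nor any of its completions, so it suffices to study $\H_\lambda$ for partitions $\lambda$.

Let $\R_n$ be the category of smooth representations of $G_n$ of finite length all of whose irreducible subquotients have non-zero $I$-fixed vectors. These categories are preserved by parabolic induction and Jacquet functors \cite{Bo}.

\begin{lem}\label{irreps}
If $\pi\in\R_n$ is irreducible and $\pi^\alpha\neq0$, then $\pi^\alpha$ is a simple $\H_\alpha$-module which determines $\pi$. It is unitarisable if and only if $\pi$ is Hermitian and the invariant form of $\pi$ is definite on $\pi^\alpha$. Every irreducible $*$-representation of $\H_\alpha$ arises in this way.
\end{lem}

\begin{proof}
For any compact open subgroup, taking fixed vectors is a bijection from the irreducible smooth representations with non-zero fixed vectors onto the simple modules of the Hecke algebra. This bijection commutes with passing to the Hermitian dual, so $\pi$ is Hermitian if $\pi^\alpha$ is. The form of $\pi$ is then nondegenerate on $\pi^\alpha$, and it is a real multiple of any other non-zero invariant Hermitian form on $\pi^\alpha$. This proves the first two claims.

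The algebra $\H_\alpha=p_\alpha\I_np_\alpha$ is a finitely generated module over its centre. In an irreducible $*$-representation the centre acts by scalars, so the representation is a finite-dimensional simple module.
\end{proof}

If $\pi\in\R_n$ is Hermitian, then diagonalising the form on the multiplicity spaces gives an orthogonal decomposition of $\F_n$-modules
\begin{equation}\label{plusminus}
\pi^I=E^+\oplus E^-,
\end{equation}
with $E^+$ positive definite and $E^-$ negative definite.

\begin{lem}\label{forms}
\textnormal{(a)} Suppose that $\pi\in\R_n$ is Hermitian and that $\lambda\leq\kappa$ are partitions. If the form is positive definite on $\pi^\lambda$, then it is positive definite on $\pi^\kappa$.

\smallskip
\textnormal{(b)} For $\pi_1\in\R_{n_1}$ and $\pi_2\in\R_{n_2}$ we have
$$
(\pi_1\times\pi_2)^\alpha\cong\bigoplus_{\beta+\gamma=\alpha}\pi_1^\beta\otimes\pi_2^\gamma .
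$$
If $\pi_1$ and $\pi_2$ are Hermitian, then so is $\pi_1\times\pi_2$. The sum is then orthogonal, and the form on each summand is a positive multiple of the tensor product form.
\end{lem}

\begin{proof}
By \eqref{Young}, $p_\lambda E^-=0$ implies $p_\kappa E^-=0$, which is (a). For (b), let $Q$ be the parabolic subgroup of type $(n_1,n_2)$. The double cosets $Q\backslash G_{n_1+n_2}/P_\alpha$ correspond to the decompositions $\alpha=\beta+\gamma$. If $w$ is the shortest permutation in such a double coset, then $Q\cap wP_\alpha w^{-1}$ projects onto $P_\beta\times P_\gamma$ in the Levi factor. Evaluation at these permutations gives the isomorphism. The remaining claims follow because the invariant form on $\pi_1\times\pi_2$ is $\int\langle f(k),f'(k)\rangle\,dk$, the integral being over $K_{n_1+n_2}$.
\end{proof}

We define $\ch\pi=\sum_\alpha(\dim\pi^\alpha)t^\alpha$. The coefficient of $s_\kappa$ in this symmetric function is the multiplicity of $S_\kappa$ in $\pi^I$. By Lemma~\ref{forms}(b), $\ch(\pi_1\times\pi_2)=\ch\pi_1\ch\pi_2$.

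\section{Multisegments and Jacquet modules}\label{multiseg}

In this section and the next three, $\chi$ and $\psi$ denote unramified characters of $F^\times$. The \emph{exponent} $e(\chi)$ is the real number with $|\chi|=\nu^{e(\chi)}$, and we put $\chi^h=\overline\chi^{\,-1}=\chi\nu^{-2e(\chi)}$. The \emph{segment} with centre $\chi$ and length $a$ is
$$
[\chi,a]=\{\chi\nu^{(a+1)/2-i}\mid 1\leq i\leq a\}.
$$
We write $\delta[\chi,a]$ for the Steinberg representation of $G_a$ twisted by $\chi\circ\det$. Two segments are \emph{linked} if their union is a segment different from both. Every finite multiset of unramified characters is in a unique way a sum of pairwise unlinked segments, and we call these its \emph{strings}.

A \emph{multisegment} $\m$ of degree $n$ is a finite multiset of segments of total length $n$. We let $\m_a$ be the multiset of centres of its segments of length $a$. Replacing each $[\chi,a]$ by $[\chi^h,a]$ gives a multisegment $\m^h$. List the segments $\Delta_1,\dots,\Delta_r$ of $\m$ so that the exponents of their centres do not increase, and put
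$$
M(\m)=\delta\Delta_1\times\dots\times\delta\Delta_r,\qquad
M'(\m)=\delta\Delta_r\times\dots\times\delta\Delta_1 .
$$
We shall use the following parts of the Langlands--Zelevinsky classification, see \cite{Z,Ro,T2}.

\begin{itemize}
\item[(Z1)] $M(\m)$ has a unique irreducible quotient $L(\m)$, which is also the unique irreducible subrepresentation of $M'(\m)$. The $L(\m)$ are the irreducible objects of $\R_n$, without repetition, and $L(\m)$ is Hermitian if and only if $\m=\m^h$. The cuspidal support $\supp L(\m)$ is the sum of the segments of $\m$.
\item[(Z2)] $L(\m)$ has multiplicity one in $M(\m)$ and in $M'(\m)$. Any other irreducible subquotient is $L(\n)$, where $\n$ arises from $\m$ by replacing two linked segments by their union and intersection, one or more times.
\item[(Z3)] $L(\m+\n)$ is a subquotient of $L(\m)\times L(\n)$. The product is irreducible if no segment of $\m$ is linked to a segment of $\n$.
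\item[(Z4)] If $\m=\Delta_1+\Delta_2$, there is a map $M(\m)\to M'(\m)$ which is bijective if the segments are unlinked, and otherwise has kernel and cokernel isomorphic to $\delta(\Delta_1\cup\Delta_2)\times\delta(\Delta_1\cap\Delta_2)$.
\item[(Z5)] If all segments of $\m$ have length one, then $L(\m)$ is the product, over the strings $[\chi,k]$ of $\m_1$, of the characters $\chi\circ\det$ of $G_k$.
\end{itemize}

Let $\s(\chi,a,k)$ be the multisegment formed by the $k$ segments $[\psi,a]$ with $\psi\in[\chi,k]$. The representation $u(\chi,a,k)=L(\s(\chi,a,k))$ is a twisted Speh representation. We need three further results.

\begin{itemize}
\item[(U1)] If $\chi$ is unitary and $0\leq x<\frac12$, then $u(\chi,a,k)$ and $u(\chi\nu^x,a,k)\times u(\chi\nu^{-x},a,k)$ are unitarisable \cite{T1}.
\item[(U2)] A product of irreducible unitarisable representations is irreducible \cite{Be}.
\item[(U3)] $\ch u(\chi,a,k)=s_{(k^a)}$, where $(k^a)$ has $a$ parts equal to $k$.
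\end{itemize}
For (U3), note that $\ch\delta[\chi,a]=s_{(1^a)}$. Hence $\ch$ turns Tadi\'c's determinantal formula for $u(\chi,a,k)$, see \cite{LM}, into the dual Jacobi--Trudi formula for $s_{(k^a)}$.

Define a partition $\mu=\mu(\m)$ by letting $\mu_a$ be the number of segments of $\m$ of length at least $a$. Then $\mu(\m+\n)=\mu(\m)+\mu(\n)$, and
\begin{equation}\label{mu}
|\mu|_a=\sum_{\Delta\in\m}\min(|\Delta|,a),\qquad \mu_a-\mu_{a+1}=|\m_a| .
\end{equation}

\begin{lem}\label{top}
The module $S_\mu$ occurs exactly once in $L(\m)^I$, and every other $S_\kappa$ that occurs has $\kappa<\mu$. Consequently $\dim L(\m)^\mu=1$, and every weight $\alpha$ of $L(\m)$ satisfies $p_\alpha S_\mu\neq0$ and $|\alpha|_a\leq|\mu|_a$ for all $a$. A partition $\lambda$ is a weight of $L(\m)$ if and only if $\lambda\leq\mu$.
\end{lem}

\begin{proof}
The function $\ch M(\m)$ is a product of elementary symmetric functions, and so it is $s_\mu$ plus a combination of the $s_\kappa$ with $\kappa<\mu$. By \eqref{mu}, replacing linked segments by their union and intersection strictly lowers $\mu$. Thus by (Z2) no subquotient of $M(\m)$ other than $L(\m)$ contains $S_\mu$. The rest follows from \eqref{Young}.
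\end{proof}

We next refine $\ch$ so that it remembers cuspidal supports. Take commuting variables $y_{i,\chi}$ for $i\geq1$, and call $i$ the \emph{row} of $y_{i,\chi}$. For irreducible $\pi\in\R_m$ put
$$
\phi_i(\pi)=\dim\pi^{K_m}\prod_{\chi\in\supp\pi}y_{i,\chi},
$$
and extend $\phi_i$ additively. By the Iwasawa decomposition, $\phi_i$ is multiplicative for $\times$. For $\pi\in\R_n$ we set
$$
\Ch\pi=\sum_\alpha(\phi_1\otimes\phi_2\otimes\cdots)(r_\alpha\pi),
$$
where $\alpha$ runs over the weights of $n$ and $r_\alpha$ is the Jacquet functor to $G_{\alpha_1}\times G_{\alpha_2}\times\cdots$. This is the $p$-adic form of the $q$-character of \cite{FR}. It has non-negative coefficients, and it is additive in exact sequences. By the geometric lemma it is multiplicative \cite[\S1.7]{Z}. The known Jacquet modules of Steinberg representations and of characters give
\begin{align}
\Ch\delta[\chi,a]&=\sum_{i_1<\dots<i_a}\ \prod_{l=1}^a y_{i_l,\,\chi\nu^{(a+1)/2-l}},\label{ChSt}\\
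\Ch(\chi\circ{\det}\vert_{G_k})&=\sum_{i_1\leq\dots\leq i_k}\ \prod_{l=1}^k y_{i_l,\,\chi\nu^{l-(k+1)/2}}.\label{Chdet}
\end{align}
The substitution $y_{i,\chi}\mapsto t_i$ carries $\Ch$ to $\ch$, because it does so on the $\delta[\chi,a]$, which generate the Grothendieck ring. A monomial that becomes $t^\alpha$ is said to have weight $\alpha$. By \eqref{ChSt} and Lemma~\ref{top}, the only monomial of weight $\mu$ in $\Ch L(\m)$ is
$$
Y(\m)=\prod_{b\geq1}\ \prod_{\psi\in\m_b}\ \prod_{i=1}^b y_{i,\,\psi\nu^{(b+1)/2-i}} .
$$

\begin{prop}\label{monomial}
Let $[\chi,k]$ be a string of $\m_a$, let $1\leq j\leq k$, and let $T$ consist of the $j$ elements of $[\chi,k]$ with the largest exponents. Let $Y_T$ arise from $Y(\m)$ by moving, for each $\psi\in T$, one factor $y_{a,\psi\nu^{(1-a)/2}}$ to row $a+1$. Then $Y_T$ occurs in $\Ch L(\m)$.
\end{prop}

\begin{proof}
If all segments have length one, this follows from (Z5) and \eqref{Chdet}.

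Suppose next that $a=1$ and $\m=\m'+\m''$, where the segments of $\m'$ have length one and those of $\m''$ have length two. Let $\Ch'$ be $\Ch$ with all variables in rows $i\geq3$ set to zero. Call a map of representations a \emph{weak isomorphism} if $\Ch'$ vanishes on its kernel and cokernel. Since coefficients are non-negative, composing a map with weak isomorphisms does not change $\Ch'$ of its image. By \eqref{ChSt}, $\Ch'$ vanishes on any product with a factor $\delta\Delta$ where $|\Delta|\geq3$. So the map that (Z4) provides for interchanging two adjacent factors of a product is a weak isomorphism as soon as one of the two segments has length two.

We now pass from $M(\m)$ to $M'(\m)$ in three stages,
$$
M(\m)\longrightarrow M(\m')\times M(\m'')\longrightarrow M'(\m')\times M(\m'')\longrightarrow M'(\m).
$$
The middle map is induced by a map $M(\m')\to M'(\m')$ with image $L(\m')$. The outer maps are composed of interchanges which involve a segment of length two, each such pair being interchanged exactly once. So they are weak isomorphisms, and the image of the composite has $\Ch'$ equal to $\Ch'L(\m')\Ch'M(\m'')$. In particular the composite is non-zero. By (Z1) and (Z2) its image is therefore $L(\m)$, and hence
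$$
\Ch'L(\m)=\Ch'L(\m')\cdot Y(\m'').
$$
The claim now follows from the first case.

In general, let $\beta=(\mu_1,\dots,\mu_{a-1},\mu_a+\mu_{a+1},\mu_{a+2},\dots)$. By transitivity of Jacquet functors, the monomial $Y(\m)$ comes from an irreducible subquotient
$$
\pi_1\otimes\dots\otimes\pi_{a-1}\otimes L(\n)\otimes\pi_{a+2}\otimes\cdots
$$
of $r_\beta L(\m)$. This means that $\phi_i(\pi_i)$ is row $i$ of $Y(\m)$, and that $\Ch'L(\n)$ contains the monomial $Y'$ formed by rows $a$ and $a+1$ of $Y(\m)$, renumbered as $1$ and $2$. Conversely, any monomial of $\Ch'L(\n)$, moved back to rows $a$ and $a+1$ and multiplied by all the $\phi_i(\pi_i)$, occurs in $\Ch L(\m)$.

Lemma~\ref{top} for $\n$ gives $\mu(\n)\geq(\mu_a,\mu_{a+1})$, so the segments of $\n$ have length at most two. Since $Y(\n)$ yields a monomial of $\Ch L(\m)$, Lemma~\ref{top} for $\m$ gives $\mu(\n)_1\leq\mu_a$. Thus $\mu(\n)=(\mu_a,\mu_{a+1})$ and $Y(\n)=Y'$. Comparing first the second rows and then the first rows shows that $\n_1=\m_a\nu^{(1-a)/2}$. The previous case applied to $\n$ finishes the proof.
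\end{proof}

\section{A lower bound for Hecke operators}\label{bound}

Fix $0<N<n$, let $t=\diag(1_N,\varpi^{-1}1_{n-N})$, and put
$$
\Theta_N=T_t=q^{N(n-N)/2}p_Itp_I .
$$
Let $w_N$ be the longest element of $\mathfrak S_N\times\mathfrak S_{n-N}$.

\begin{lem}\label{Theta}
Suppose that $\lambda$ is a partition of $n$ with $|\lambda|_a=N$ for some $a$.

\smallskip
\textnormal{(a)} $\Theta_N$ is invertible, commutes with $p_\lambda$, and satisfies $\Theta_N\Theta_N^*=T_{w_0}^2T_{w_N}^{-2}$.

\smallskip
\textnormal{(b)} For $\pi\in\R_n$, every eigenvalue of $t$ on the vectors of $r_{(N,n-N)}\pi$ fixed by $P_\lambda\cap(G_N\times G_{n-N})$ is an eigenvalue of $\Theta_N$ on $\pi^\lambda$.
\end{lem}

\begin{proof}
We have $t=v\omega$, where
$$
v=\begin{pmatrix}0&1_N\\1_{n-N}&0\end{pmatrix},\qquad
\omega=\varpi^{-1}\begin{pmatrix}0&1_{n-N}\\ \varpi1_N&0\end{pmatrix}.
$$
The element $\omega$ normalises $I$. So $T_\omega$ is unitary and $\Theta_N=T_vT_\omega$ is invertible. Moreover $w_0=w_Nv$ with lengths adding, and hence
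$$
T_{w_0}^2=T_{w_0}T_{w_0}^*=T_{w_N}T_vT_v^*T_{w_N}=T_{w_N}\Theta_N\Theta_N^*T_{w_N}.
$$
Since $T_{w_0}^2$ is central in $\F_n$, this gives the formula in (a). If $s$ is a simple reflection in $\mathfrak S_N\times\mathfrak S_{n-N}$, then $st=ts$ has length $\ell(t)+1$, so $T_s$ commutes with $\Theta_N$. These $T_s$ generate a subalgebra containing $p_\lambda$, and (a) follows.

The group $P_\lambda$ has an Iwahori factorisation with respect to the parabolic subgroup $Q$ of type $(N,n-N)$, and $t$ contracts the unipotent radical of $Q$. By Jacquet's lemma \cite[Theorem 3.3.3 and Lemma 4.1.1]{Ca}, $\pi^\lambda$ maps onto the fixed vectors in the Jacquet module, and this map carries $p_\lambda tp_\lambda$ to the unnormalised action of $t$. The latter is $q^{-N(n-N)/2}$ times the normalised action, which proves (b).
\end{proof}

\begin{prop}\label{inequality}
Let $\pi=L(\m)$ and $\mu=\mu(\m)$. Suppose that $\lambda\leq\mu$ is a partition with $|\lambda|_b=|\mu|_b$ for all $b\neq a$ and with $N:=|\lambda|_a<n$. If $\pi^\lambda$ is unitarisable, then every monomial $\prod_l y_{i_l,\chi_l}$ of weight $\lambda$ in $\Ch\pi$ satisfies
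$$
\sum_{l:\ i_l>a}\Bigl(e(\chi_l)+\frac a2\Bigr)\geq0 .
$$
\end{prop}

\begin{proof}
Put $\lambda'=(\lambda_1,\dots,\lambda_a)$ and $\lambda''=(\lambda_{a+1},\lambda_{a+2},\dots)$. By Lemma~\ref{Theta}(a) and \eqref{twist}, each eigenvalue of $\Theta_N\Theta_N^*$ on $\pi^\lambda$ has the form
$$
q^{\ct\kappa-\ct\kappa'-\ct\kappa''}.
$$
Here $S_\kappa$ occurs in $\pi^I$, and its restriction to $\F_N\otimes\F_{n-N}$ has a summand $S_{\kappa'}\otimes S_{\kappa''}$ which is not killed by $p_\lambda=p_{\lambda'}\otimes p_{\lambda''}$. By \eqref{Young} we have $\kappa\geq\lambda$, $\kappa'\geq\lambda'$ and $\kappa''\geq\lambda''$. In particular $\kappa'$ has at most $a$ parts.

The sequence $\alpha=(\kappa'_1,\dots,\kappa'_a,\kappa''_1,\kappa''_2,\dots)$ is a weight of $\pi$, again by \eqref{Young}. So Lemma~\ref{top} gives $|\lambda|_b\leq|\alpha|_b\leq|\mu|_b=|\lambda|_b$ for $b\neq a$. Also $|\alpha|_a=N$, and therefore $\kappa'=\lambda'$ and $\kappa''=\lambda''$. Since
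$$
\ct\kappa\geq\ct\lambda=\ct\lambda'+\ct\lambda''-a(n-N),
$$
we obtain $\Theta_N\Theta_N^*\geq q^{-a(n-N)}$ on the finite-dimensional Hilbert space $\pi^\lambda$. Hence every eigenvalue of $\Theta_N$ on $\pi^\lambda$ has modulus at least $q^{-a(n-N)/2}$.

The given monomial comes from an irreducible subquotient $\pi'\otimes\pi''$ of $r_{(N,n-N)}\pi$ with non-zero vectors fixed by $P_{\lambda'}\times P_{\lambda''}$. The support of $\pi''$ consists of the $n-N$ characters $\chi_l$ with $i_l>a$, and the central character of $\pi''$ is their product. Thus $t$ acts on $\pi'\otimes\pi''$ by a scalar of modulus $q^{d}$, where $d=\sum_{i_l>a}e(\chi_l)$. By Lemma~\ref{Theta}(b) we have $d\geq-a(n-N)/2$, as claimed.
\end{proof}

\section{The irreducible $*$-representations of $\H(G,P_\lambda)$}\label{classification}

We can now state the main result.

\begin{thm}\label{main}
Let $\lambda$ be a partition of $n$. For a multisegment $\m$ of degree $n$ put $c_a=|\mu(\m)|_a-|\lambda|_a$. The irreducible $*$-representations of $\H(G_n,P_\lambda)$ are, without repetition, the modules $L(\m)^\lambda$ for which
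\begin{itemize}
\item[(a)] $c_a\geq0$ for all $a$,
\item[(b)] $\m=\m^h$, and
\item[(c)] for each $a$ with $c_a>0$, every string $[\chi,k]$ of $\m_a$ satisfies
\end{itemize}
\begin{equation}\label{condition}
2|e(\chi)|<\max(1,\,k-c_a+1).
\end{equation}
\end{thm}

For the proof we need to prolong the complementary series (U1) beyond $x=\frac12$, keeping positivity on the weights close to the highest one. When $\m=\m^h$ we always choose the invariant form on $L(\m)$ to be positive on $S_{\mu(\m)}$. By Lemma~\ref{top}, if this form is definite on $L(\m)^\alpha$, then it is positive definite there.

\begin{lem}\label{long}
Let $\chi$ be unitary, let $x\geq0$, and let $c\geq0$ be an integer. Suppose that $c=0$ or that $2x<\max(1,k-c+1)$. Then the invariant form of
$$
L_x:=L\bigl(\s(\chi\nu^x,a,k)+\s(\chi\nu^{-x},a,k)\bigr)
$$
is positive definite on $L_x^\alpha$ for every weight $\alpha$ with $|\alpha|_a\geq2ka-c$.
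\end{lem}

\begin{proof}
The condition on $\alpha$ says that $t^\alpha$ has degree at most $c$ in the variables $t'=(t_{a+1},t_{a+2},\dots)$. Now $L_x$ is a subquotient of a representation with $\ch$ equal to $(s_{(1^a)})^{2k}$. So for $c=0$ the only weight to consider is the highest one, and there is nothing to prove.

Suppose that $c\geq1$. For $0\leq z\leq x$ put
$$
X_z=u(\chi\nu^z,a,k)\times u(\chi\nu^{-z},a,k).
$$
By (Z3), $L_z$ is a subquotient of $X_z$. We claim that $X_z^\alpha\cong L_z^\alpha$. If $2z\notin\Z$ then $X_z$ is irreducible by (Z3), and $X_0$ is irreducible by (U1) and (U2). In the remaining cases $2z=i$ is an integer with $1\leq i\leq k-c$. The multisegment of $L_z$ is then $\s(\chi,a,k+i)+\s(\chi,a,k-i)$, so (U1), (U2) and (Z3) give
$$
L_z\cong u(\chi,a,k+i)\times u(\chi,a,k-i).
$$
By (U3) it suffices to show that $(s_{(k^a)})^2$ and $s_{((k+i)^a)}s_{((k-i)^a)}$ agree in degrees at most $c$ in $t'$. The branching rule for a rectangular Schur function reads
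$$
s_{(l^a)}=(t_1\cdots t_a)^l\sum_{\gamma}s_\gamma(t_1^{-1},\dots,t_a^{-1})\,s_\gamma(t'),
$$
where $\gamma$ runs over the partitions with at most $a$ parts and $\gamma_1\leq l$. In degrees at most $c$ in $t'$, the sum is the same for all $l\geq c$. Since $k-i\geq c$, the claim follows.

Assume that $L_x^\alpha\neq0$. In the compact picture the $X_z^\alpha$ are realised on one finite-dimensional space, on which $\H_\alpha$ acts continuously in $z$. By the claim each $X_z^\alpha$ is simple and Hermitian. So its invariant Hermitian forms make up a real line, and the non-zero ones are nondegenerate. If $z_l\to z$, then invariant forms of norm one for $z_l$ have a subsequence converging to one for $z$. As the limit is nondegenerate, the signatures along this subsequence eventually equal that of the limit. Thus the set of $z\in[0,x]$ where the form is definite and the set where it is indefinite are both closed. The first contains $0$ by (U1), and so it contains $x$.
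\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\pi=L(\m)$ and $\mu=\mu(\m)$. By Lemma~\ref{top}, condition (a) says that $\pi^\lambda\neq0$, and by (Z1) condition (b) says that $\pi$ is Hermitian. In view of Lemma~\ref{irreps} we may assume both, and must show that $\pi^\lambda$ is unitarisable exactly when (c) holds. Since the decomposition into strings is unique, the strings $[\chi,k]$ of $\m_a$ with $e(\chi)\neq0$ come in pairs $[\chi,k]$, $[\chi^h,k]$. For such a string, \eqref{mu} gives
\begin{equation}\label{pairs}
2k\leq\mu_a-\mu_{a+1}.
\end{equation}

Suppose first that $\pi^\lambda$ is unitarisable, that $c_a>0$, and that $[\chi,k]$ is a string of $\m_a$. To prove \eqref{condition} we may assume that $e(\chi)<0$. Put
$$
j=\min(k,c_a),\qquad\kappa=\mu-j(\ep_a-\ep_{a+1}).
$$
Then $\kappa$ is a partition by \eqref{pairs}, and $\lambda\leq\kappa\leq\mu$. By Lemma~\ref{forms}(a), $\pi^\kappa$ is unitarisable. So Proposition~\ref{inequality} applies to the monomial $Y_T$ of Proposition~\ref{monomial}, which has weight $\kappa$.

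In the resulting sum, a segment $[\psi,b]$ of $\m$ with $b>a$ contributes
$$
\sum_{i=a+1}^b\Bigl(e(\psi)+\frac{b+1}2-i+\frac a2\Bigr)=(b-a)e(\psi).
$$
These contributions cancel, because $\m=\m^h$. Each $\psi\in T$ contributes $e(\psi)+\frac12$, and the mean exponent of $T$ is $e(\chi)+(k-j)/2$. Hence
$$
2|e(\chi)|\leq k-j+1=\max(1,k-c_a+1).
$$
If equality held, then $\chi^h=\chi\nu^{i}$ with $i=k-j+1\in\{1,\dots,k\}$. The strings $[\chi,k]$ and $[\chi^h,k]$ would then be linked, which is impossible. This proves (c).

Conversely, suppose that (c) holds. Write $\m=\m^1+\dots+\m^r$, with one summand $\s(\chi,a,k)$ for each string $[\chi,k]$ of $\m_a$ of exponent zero, and one summand $\s(\chi,a,k)+\s(\chi^h,a,k)$ for each pair of the other strings. Put $\Pi=L(\m^1)\times\dots\times L(\m^r)$. By Lemma~\ref{forms}(b), $\Pi$ is Hermitian, and $\Pi^\lambda$ is the orthogonal sum of the spaces
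$$
L(\m^1)^{\alpha^1}\otimes\dots\otimes L(\m^r)^{\alpha^r},\qquad\alpha^1+\dots+\alpha^r=\lambda .
$$
Consider a non-zero summand. For each $a$ the numbers $|\mu(\m^l)|_a-|\alpha^l|_a$, $1\leq l\leq r$, are non-negative by Lemma~\ref{top}. They add up to $c_a$, so each is at most $c_a$. Therefore every factor $L(\m^l)^{\alpha^l}$ is positive definite, by (U1) for a summand of the first kind and by Lemma~\ref{long} for one of the second kind. So $\Pi^\lambda$ is a finite-dimensional $*$-representation of $\H_\lambda$. By (Z3), $\pi^\lambda$ is a subquotient of it, and is therefore unitarisable.
\end{proof}

The theorem also tells us exactly where the form of a non-unitary representation first changes sign.

\begin{cor}\label{signchange}
Suppose that $\m=\m^h$, and decompose $L(\m)^I$ as in \eqref{plusminus}. Let $A$ be the set of those $a$ for which $\m_a$ has a string $[\chi,k]$ with $|e(\chi)|\geq\frac12$. For $a\in A$, let $d_a$ be the least positive integer with $d_a\geq k+1-2|e(\chi)|$ for some such string. Then the maximal partitions $\kappa$ for which $S_\kappa$ occurs in $E^-$ are
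$$
\mu(\m)-d_a(\ep_a-\ep_{a+1}),\qquad a\in A .
$$
\end{cor}

\begin{proof}
Since $d_a\leq k$, these are partitions by \eqref{pairs}, and they are pairwise incomparable. For $\lambda\leq\mu(\m)$, Theorem~\ref{main} says that $p_\lambda E^-\neq0$ exactly when $c_a\geq d_a$ for some $a\in A$. That is, $\lambda$ must lie below one of the listed partitions. Now apply \eqref{Young}.
\end{proof}

\section{$C^*$-completions of parahoric Hecke algebras}\label{Cstar}

\begin{defn}
A partition $\lambda$ is \emph{gap-free} if each of $1,2,\dots,\lambda_1$ is a part of $\lambda$. Equivalently, $\lambda_a-\lambda_{a+1}\leq1$ for all $a\geq1$.
\end{defn}

The gap-free partitions are the transposes of the partitions into distinct parts.

\begin{thm}\label{completions}
Let $G=\GL_n(F)$ and let $\lambda$ be a partition of $n$. The following are equivalent.
\begin{itemize}
\item[(i)] $\H(G,P_\lambda)$ has a largest $C^*$-completion.
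\item[(ii)] The largest $C^*$-completion exists and is $p_\lambda C^*(G)p_\lambda$. That is, Hall's equivalence holds for $(G,P_\lambda)$.
\item[(iii)] $\lambda$ is gap-free.
\end{itemize}
If $n\geq3$, these are also equivalent to
\begin{itemize}
\item[(iv)] the canonical map $C^*(p_\lambda L^1(G)p_\lambda)\to p_\lambda C^*(G)p_\lambda$ is an isomorphism.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (ii) implies (i) and (iv).

Assume (iii), and let $L(\m)^\lambda$ be an irreducible $*$-representation. With $c_0=0$ we have
$$
\mu_a-\mu_{a+1}=\lambda_a-\lambda_{a+1}+2c_a-c_{a-1}-c_{a+1}\leq2c_a+1 .
$$
If $[\chi,k]$ is a string of $\m_a$ with $e(\chi)\neq0$, then \eqref{pairs} gives $c_a\geq k$. So \eqref{condition} applies and says that $|e(\chi)|<\frac12$. By (U1) and (Z3), $L(\m)$ is a subquotient of a product of unitarisable representations, and so it is unitarisable. Thus every irreducible $*$-representation of $\H_\lambda$ is bounded by the norm of $C^*(G)$. The norm of any $C^*$-algebra is attained on its irreducible representations, so the same bound holds for all $*$-representations of $\H_\lambda$. This proves (ii).

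Assume now that (iii) fails, say $\lambda_a-\lambda_{a+1}\geq2$. For $x>0$, let $\m(x)$ have $\lambda_b-\lambda_{b+1}$ segments of length $b$ for each $b$. Two segments of length $a$ are to have centres $\nu^{x}$ and $\nu^{-x}$, and all other centres are trivial. Then $\mu(\m(x))=\lambda$, so all $c_b$ vanish. By Theorem~\ref{main} and Lemma~\ref{top}, the module
$$
\eta_x:=L(\m(x))^\lambda\cong M(\m(x))^\lambda
$$
is a one-dimensional $*$-representation. The centre of $\I_n$ contains elements $z_\pm$ which act on $\pi^I$, for $\pi$ irreducible, by $\sum_{\chi\in\supp\pi}\chi(\varpi)^{\pm1}$. For $\pi=L(\m(x))$ all terms of these sums are positive, and
\begin{equation}\label{unbounded}
\eta_x(z_\pm p_\lambda)\longrightarrow\infty\quad\text{as }x\to\infty .
\end{equation}
So (i) fails.

Finally, suppose in addition that $n\geq3$, and take $x=\frac34$. Since $n\geq2a$, we have $n-a\geq2$. Let $Q$ be the parabolic subgroup of type $(a,n-2a,a)$, with modulus character $\Delta_Q(g_1,g_2,g_3)=\nu(\det g_1/\det g_3)^{n-a}$. Then $M(\m(x))$ is induced from a unitary representation twisted by $\Delta_Q^{s}$, where $s=x/(n-a)$ lies in $(0,\frac12)$. Define $r>1$ by $1/r=\frac12+s$. For $f$ in the induced space, $\|f(\cdot)\|^r$ transforms under $Q$ by $\Delta_Q$. Hence
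$$
f\longmapsto\Bigl(\int_{K_n}\|f(k)\|^r\,dk\Bigr)^{1/r}
$$
is a $G$-invariant norm. It follows that $\eta_x$ is contractive for the $L^1$-norm, and so extends to $C^*(p_\lambda L^1(G)p_\lambda)$. If it factored through $p_\lambda C^*(G)p_\lambda$, it would come from an irreducible unitary representation of $G$, and $L(\m(x))$ would be unitarisable by Lemma~\ref{irreps}. But $[\nu^{3/4},1]$ is a string of $\m(x)_a$, so this contradicts Corollary~\ref{signchange}. Thus (iv) fails.
\end{proof}

\begin{rem}
If $\lambda\neq(1^n)$, then the trivial representation has a $P_\lambda$-fixed vector and the Steinberg representation has none, although they lie in the same Bernstein block. So the trivial character of $P_\lambda$ is not a type, and (ii) does not follow from the unitarity theorems for types in \cite{BC,C1,C2}.
\end{rem}

\section{Applications}\label{applications}

We begin with generalised Hecke algebras. Let $\alpha=(\alpha_1,\dots,\alpha_r)$ be a weight of $n$ with positive entries, and let $\theta_1,\dots,\theta_r$ be characters of $\mathbb F_q^\times$. If $g\in P_\alpha$ has diagonal blocks $\bar g_1,\dots,\bar g_r$ modulo $\varpi$, put $\sigma(g)=\prod_i\theta_i(\det\bar g_i)$. We call $\sigma$ a \emph{tame character} of $P_\alpha$. As in \cite{LL}, the function $p_\sigma=\sigma p_\alpha$ is a projection and $\H_\sigma(G_n,P_\alpha)=p_\sigma C_c(G_n)p_\sigma$. For each character $\theta$ among the $\theta_i$, let $\lambda^\theta$ be the partition formed by the $\alpha_i$ with $\theta_i=\theta$.

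\begin{thm}\label{tame}
There is a $*$-isomorphism $\H_\sigma(G_n,P_\alpha)\cong\bigotimes_\theta\H_{\lambda^\theta}$, and so the irreducible $*$-representations of $\H_\sigma(G_n,P_\alpha)$ are the tensor products of those in Theorem~\ref{main}. A largest $C^*$-completion exists if and only if every $\lambda^\theta$ is gap-free, and it is then $p_\sigma C^*(G_n)p_\sigma$.
\end{thm}

\begin{proof}
Harish-Chandra induction in $\GL_n(\mathbb F_q)$ does not depend on the order of the blocks. Hence permuting the pairs $(\alpha_i,\theta_i)$ replaces $p_\sigma$ by an equivalent projection, and we may assume that equal $\theta_i$ are adjacent. Let $n_\theta$ be the size of $\lambda^\theta$, and let $\rho=\sigma\vert_I$. By \cite{BK}, see also \cite[Theorem 7.12]{Mo}, the pair $(I,\rho)$ is a type, and there is an algebra isomorphism
$$
\Phi:\bigotimes_\theta\I_{n_\theta}\longrightarrow\H_\rho(G_n,I)
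$$
such that each $\Phi(T_w)$ is supported on $IwI$.

Pull back the involution along $\Phi$ to an involution $\dagger$. Then $T_w^\dagger$ is a multiple of $T_{w^{-1}}$. For a simple reflection $s$, the quadratic relation forces $T_s^\dagger=T_s$. Each factor $\I_{n_\theta}$ is generated by the $T_s$ and by $T_\omega^{\pm1}$ for a generator $\omega$ of the elements of length zero, and $T_\omega^\dagger T_\omega$ is a positive scalar. Multiplication by a real power of $\nu\circ\det$ is an automorphism of $\I_{n_\theta}$ that rescales $T_\omega$ and fixes the $T_s$. So we may arrange that $\Phi$ is a $*$-isomorphism.

Multiplication by $\overline\sigma$ is an isomorphism from $\H_\rho(P_\alpha,I)$ onto $\H(P_\alpha,I)$ which preserves supports and takes $p_\sigma$ to $p_\alpha$. By the quadratic relation it takes $\Phi(T_s)$ to $T_s$ for each simple reflection $s\in P_\alpha$. Therefore $\Phi^{-1}(p_\sigma)$ is the tensor product of the parahoric projections of the groups of blocks. This gives the first assertion, and \eqref{unbounded} shows that there is no largest completion if some $\lambda^\theta$ is not gap-free.

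Suppose that all $\lambda^\theta$ are gap-free. By Theorem~\ref{completions}, each irreducible $*$-representation of $\H_\sigma(G_n,P_\alpha)$ is $p_\sigma E$ for an irreducible $*$-representation $E$ of $\H_\rho(G_n,I)$. For a type whose Hecke algebra is $*$-isomorphic to an extended affine Hecke algebra, every such $E$ comes from an irreducible unitary representation of the group \cite[Theorem 1.1]{C2}, see also \cite{BC}. So the largest $C^*$-norm is that of $C^*(G_n)$.
\end{proof}

The examples of \cite{H,P2,LP} concern special linear groups, and we now complete that picture. Every parahoric subgroup of $\SL_n(F)$ is conjugate under $G_n$ to some $P_\alpha\cap\SL_n(F)$.

\begin{thm}\label{SL}
Let $n\geq2$, let $\alpha$ be a weight of $n$, and let $\lambda$ be the partition with the same entries. Then Theorem~\ref{completions} remains true with $(G,P_\lambda)$ replaced by $(\SL_n(F),P_\alpha\cap\SL_n(F))$.
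\end{thm}

\begin{proof}
Put $G'=\SL_n(F)$ and $P'=P_\alpha\cap G'$, with projection $p'$. Grade $\H_\alpha$ by the valuation of the determinant, and let $\H^0$ be the part of degree zero. For any $g$, the group $P_\alpha\cap gP_\alpha g^{-1}$ contains a conjugate of the diagonal subgroup of $K_n$, so its determinants exhaust $\mathcal O^\times$. It follows that $P_\alpha gP_\alpha=P'gP_\alpha$ and $P_\alpha gP_\alpha\cap G'=P'gP'$ for $g\in G'$. Hence $p'gp'\mapsto p_\alpha gp_\alpha$ is an $L^1$-isometric $*$-isomorphism of $\H(G',P')$ onto $\H^0$, and corresponding elements act alike on $P_\alpha$-fixed vectors. By restricting unitary representations we see that the norm of $C^*(G_n)$ on $\H^0$ is at most that of $C^*(G')$.

Suppose that $\lambda$ is gap-free. Its last part is $1$, so Lemma~\ref{Theta}(a) shows that $\Theta=\Theta_{n-1}p_\lambda$ is an invertible element of $\H_\lambda$ of degree $-1$. Moreover $\Theta\Theta^*$ lies in the $C^*$-algebra $p_\lambda\F_np_\lambda$. So $(\Theta\Theta^*)^{-1/2}\Theta$ is a unitary of degree $-1$. Conjugating by a partial isometry of $\F_n$ gives such a unitary $U$ in $\H_\alpha$, and then $\H_\alpha=\bigoplus_{m\in\Z}\H^0U^m$.

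Given a $*$-representation $\tau$ of $\H^0$, form $\bigoplus_m\tau(U^{-m}\,\cdot\,U^m)$ and let $U$ act by the shift. These operators are bounded, because $U^n$ is the product of the central unitary $\varpi^{-1}p_\alpha$ and a unitary of $\H^0$. We obtain a $*$-representation of $\H_\alpha$ whose restriction to $\H^0$ contains $\tau$. By Theorem~\ref{completions}, $\tau$ is bounded by the norm of $C^*(G_n)$, and hence by that of $C^*(G')$. This proves (ii), and with it (i) and (iv).

Suppose that $\lambda$ is not gap-free, and regard $\eta_x$ as a character of $\H_\alpha$. The element $z_+z_-p_\alpha$ has degree zero, so \eqref{unbounded} shows that (i) fails. If $n\geq3$, then $\eta_{3/4}$ is $L^1$-bounded on $\H^0$. Suppose that it factored through $p'C^*(G')p'$. Let $\pi=L(\m(3/4))$, and let $\xi$ span $\pi^\alpha$. Then $g\mapsto\langle\pi(g)\xi,\xi\rangle$ would be positive definite on $G'$, so the form would be positive semidefinite on the span of $\pi(G')\xi$. This span is invariant under $F^\times G'P_\alpha$, a normal subgroup of $G_n$ with finite cyclic quotient. The restriction of $\pi$ to this subgroup is irreducible, because no non-trivial unitary unramified twist preserves $\m(3/4)$. So $\pi$ would be unitarisable, which it is not. Thus (iv) fails.
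\end{proof}

\begin{ex}\label{mirahoric} (Two blocks.)
Let $\lambda=(n-1,1)$. Then $\mu(\m)$ is either $\lambda$ or $(n)$. In the first case every $\m=\m^h$ gives a $*$-character of $\H_\lambda$. In the second case $L(\m)$ is spherical and $c_1=1$, so \eqref{condition} reads $|e(\chi)|<k/2$.

For $n=2k$, the representations $L_x$ of Lemma~\ref{long} with $a=1$ and $\chi=1$ thus give irreducible two-dimensional $*$-representations of $\H_\lambda$ for all $0\leq x<k/2$. These come from unitary representations of $G_n$ only when $x<\frac12$ or $2x\in\Z$. So the complementary series of the Hecke algebra is $k$ times as long as that of the group.
\end{ex}

\begin{ex}\label{arithmetic} (Congruence subgroups.)
Let $p$ be a prime and $n\geq2$. Let $\Gamma_\alpha$ consist of the matrices in $\SL_n(\Z)$ that are block upper triangular of type $\alpha$ modulo $p$. Since $\SL_n(\Z[1/p])$ is dense in $\SL_n(\Q_p)$, the pair $(\SL_n(\Z[1/p]),\Gamma_\alpha)$ has the same Hecke algebra and the same completions as the pair in Theorem~\ref{SL}. Hence it has a largest $C^*$-completion exactly when its block sizes fill an interval $\{1,\dots,m\}$, and it then satisfies Hall's equivalence. For the classical group $\Gamma_0(p)=\Gamma_{(n-1,1)}$, this happens for $n=2$ and $n=3$ and for no larger $n$.
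\end{ex}

\end{document}
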